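\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}

\begin{document}
\title{B\'ezout bounds control cohomological eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a smooth irreducible projective variety. Xie proved that the numerical spectral radii of $f$ equal its $l$-adic spectral radii in even degrees and bound them in odd degrees. We give a short proof. Over a finite field with Frobenius $F$, we count the solutions of $F^uf^n(x)=F^v(x)$ by the Lefschetz formula, bound their number by B\'ezout's theorem, and separate Deligne's weights with a Vandermonde matrix.

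An elementary B\'ezout bound for improper intersections extends the proof to Xie's general theorem on finite correspondences.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a simpler proof of the comparison between numerical and cohomological eigenvalues established by Xie \cite{Xie}. Throughout, $X$ is a smooth projective variety of pure dimension $d$ over an arbitrary field $\bk$.

\subsection{Endomorphisms}
Suppose that $X$ is irreducible and that $f:X\to X$ is a surjective morphism.

\subsubsection{Numerical eigenvalues}
Write $N^i(X)_\R$ for the space of real cycles of codimension $i$ modulo numerical equivalence. Let $\beta_i(f)$ and $\beta_i^-(f)$ be the largest and the smallest modulus of an eigenvalue of $f^*$ on it.

\subsubsection{Cohomological eigenvalues}
Choose a prime $l$ invertible in $\bk$ and any embedding $\tau:\Q_l\hookrightarrow\C$. Put
$$H^j:=H^j(X_{\overline\bk},\Q_l)\otimes_\tau\C.$$
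Define $\alpha_j(f)$ and $\alpha_j^-(f)$ in the same way from the action of $f^*$ on $H^j$. When $H^j=0$, we put $\alpha_j(f)=0$ and leave $\alpha_j^-(f)$ undefined.

\subsubsection{The theorem and a consequence}
\begin{thm}[{\cite[Theorem 1.2]{Xie}}]\label{thmendo}
For $0\le i\le d$,
$$\alpha_{2i}(f)=\beta_i(f)\quad\text{and}\quad\alpha^-_{2i}(f)=\beta^-_i(f).$$
If $H^{2i+1}\ne0$, then
$$\sqrt{\beta_i^-(f)\beta_{i+1}^-(f)}\le\alpha^-_{2i+1}(f)\le\alpha_{2i+1}(f)\le\sqrt{\beta_i(f)\beta_{i+1}(f)}.$$
\end{thm}
In the odd case, the subscripts $j\pm1$ printed in \cite{Xie} are to be read as the codimensions $(j\pm1)/2$, as above. The theorem settles a conjecture of Tate \cite{Tat}:

\begin{cor}\label{cortate}
If $f^*L\simeq L^{\otimes a}$ with $L$ ample and $a>1$, then all eigenvalues of $f^*$ on $H^j$ have modulus $a^{j/2}$.
\end{cor}

\subsubsection{Historical notes}
Over $\C$ these statements come from Hodge theory, and Corollary \ref{cortate} goes back to Serre \cite{Ser}. For the Frobenius map, Corollary \ref{cortate} is Deligne's theorem \cite{Del}. In positive characteristic, Esnault and Srinivas \cite{ES} treated surface automorphisms, and Hu \cite{Hu} treated abelian varieties. Truong \cite{Tru25} proved $\max_j\alpha_j(f)=\max_i\beta_i(f)$; see also Shuddhodan \cite{Shu}. Hu and Truong \cite{HT} obtained the comparison in each degree assuming their Conjecture $G_r$. Xie then proved it unconditionally, by composing with positive and negative powers of Frobenius.

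\subsection{Correspondences}
We now allow $X$ to be reducible. A \emph{correspondence} is a $d$-cycle $c$ on $X\times X$ with rational coefficients. It acts by $c^*w=p_{1*}(c\cdot p_2^*w)$ on $H^j$ and on $N^i(X)_\R$. Let $\alpha_j(c)$ and $\beta_i(c)$ be the spectral radii of these actions.

\begin{defi}
A correspondence is \emph{finite} if it is effective and its support is finite over the first factor.
\end{defi}
We identify an endomorphism with its graph, which is a finite correspondence. The \emph{polygons} $CP_c$ and $NP_c$ are the least concave functions $[0,2d]\to\R\cup\{-\infty\}$ with
$$CP_c(j)\ge\log\alpha_j(c)\quad(0\le j\le 2d),\qquad NP_c(2i)\ge\log\beta_i(c)\quad(0\le i\le d).$$

\begin{thm}[{\cite[Theorem 1.14]{Xie}}]\label{thmpoly}
The polygons $CP_c$ and $NP_c$ of a finite correspondence $c$ are equal.
\end{thm}

\subsection{Comparison with earlier proofs}
We keep three things from \cite{Xie}: specialization to a finite field, Deligne's theorem, and the idea of twisting by Frobenius in both directions.

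The geometric input of \cite{Xie} is the theory of pseudo-effective cones in arbitrary codimension and of their norms \cite{Dan}, on $X$ and on $X\times X$. It is used to identify $\beta_i$ with a growth rate of degrees, and to bound intersections with the diagonal, which may be improper. We use none of this theory. Our main observation is that, for an endomorphism, \emph{the Frobenius twist already makes the intersection proper}, with a number of exceptional twists bounded by the Picard number (Lemma \ref{lemcount}). B\'ezout's theorem for divisors then suffices, and Theorem \ref{thmendo} needs no moving lemma either. For Theorem \ref{thmpoly} we use a short induction instead (Lemma \ref{lembezout}).

We also twist one fixed cycle, where \cite{Xie} iterates a twisted correspondence. Cancellation between cohomological degrees is then excluded by inverting a fixed matrix. This removes the dominance hypothesis called Condition (A), the preliminary comparison of total spectral radii, the perturbation $c+\Delta/m$, and the analysis of vertices and slopes. We do not need the existence or the log-concavity of dynamical degrees \cite{Tru20,Dan}, only the classical inequality for two nef divisors.

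Several steps have precedents. Separating degrees by polynomials in Frobenius is due to Katz and Messing \cite{KM}, and was applied to this problem in \cite{Tru25}. We exclude curves of coincidences much as one excludes curves of periodic points, as in \cite{Fak}. Lemma \ref{lembezout} is an explicit form of Chow's moving argument; bounds of this type appear in \cite{Hru,Tru20}. Finally, the passage from trace estimates to spectral radii follows the conditional argument of \cite{HT}. As far as I recall, powers of Frobenius have also been related to Conjecture $G_r$ in work of Truong and coauthors following \cite{Xie}, so no priority is claimed for the estimate in Proposition \ref{protrace} itself.

\subsection{Notations and standard results}
We trivialize Tate twists over $\overline\bk$ and write $\Delta$ for the diagonal. Fix a very ample divisor $L$ on $X$, and put $L_1=p_1^*L$, $L_2=p_2^*L$. For a correspondence $Z$ and a real number $r>0$, set
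$$\deg_iZ:=(Z^*L^i\cdot L^{d-i})=(Z\cdot L_1^{d-i}L_2^i),\qquad D_Z(r):=\sum_{i=0}^dr^i\deg_iZ.$$
If $Z$ is effective, then all $\deg_iZ$ are nonnegative. Besides the basic formalism of intersection theory \cite{Ful} and of \'etale cohomology, we use the following.

\begin{itemize}
\item \emph{Deligne's theorem} \cite[Th\'eor\`eme 1.6]{Del}. If $\bk=\F_q$ and $F$ is the $q$-Frobenius of $X$, every eigenvalue of $F^*$ on $H^j$ has modulus $q^{j/2}$.
\item \emph{The Lefschetz formula} \cite[1.3.6]{Kle}. For every correspondence $Z$, we have $(Z\cdot\Delta)=\sum_j(-1)^j\Tr(Z^*|H^j)$.
\item \emph{The Khovanskii--Teissier inequality} \cite[\S1.6]{Laz}. If $X$ is irreducible and $A,B$ are nef divisors, then $i\mapsto(A^i\cdot B^{d-i})$ is log-concave. The field need not be algebraically closed, since the geometric components of $X$ are conjugate and contribute equally.
\item The spectral radius of a complex matrix $M$ equals $\lim\|M^n\|^{1/n}$. It also equals $\limsup|\Tr M^n|^{1/n}$, as one sees from the poles of $\sum_{n\geq 0}\Tr(M^n)z^n=\sum_\lambda(1-\lambda z)^{-1}$.
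\end{itemize}

\section{Traces, degrees and eigenvalues}
Both theorems follow from one estimate.

\begin{pro}\label{protrace}
Let $c$ be a finite correspondence. There is $C>0$ such that, for all $n\ge1$, all $j$ and all real $r>0$,
\begin{equation}\label{eqtrace}
r^{j/2}\,|\Tr((c^n)^*|H^j)|\le C\,D_{c^n}(r).
\end{equation}
\end{pro}

We prove it for endomorphisms in \S\ref{seccount} and, independently, for all $c$ in \S\ref{secfinite}. For Theorem \ref{thmendo} one may skip \S\S\ref{secfinite}--\ref{secpoly}. For Theorem \ref{thmpoly} one may skip \S\ref{seccount}.

\subsection{Twisting by Frobenius}
It suffices to prove Proposition \ref{protrace} over finite fields. Indeed, choose a finitely generated subring $A\subseteq\bk$ containing $1/l$, over which $X$ extends to a smooth projective scheme, $L$ to a relatively very ample bundle, and the components of $c$ to closed subschemes that are flat over $A$ and finite over the first factor. If $c$ is an endomorphism, extend it as an endomorphism. Now reduce modulo a maximal ideal of $A$; the residue field is finite. Smooth and proper base change identifies the cohomology of the geometric fibres, compatibly with products, Poincar\'e duality and specialization of cycle classes (cf.\ \cite[\S20.3]{Ful}). So neither side of \eqref{eqtrace} changes. The numerical groups may change, but they do not occur in \eqref{eqtrace}.

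Until the end of \S\ref{secfinite}, let $\bk=\F_q$ and let $F$ be the $q$-Frobenius. We have $F_*F^*=q^d$ on cohomology, and $F^*M\sim qM$ for each divisor $M$ on $X$. For a correspondence $Z$ and integers $u,v\ge0$, the projection formula gives
$$((F^v\times F^u)_*Z)^*=q^{dv}(F^*)^{-v}Z^*(F^*)^u.$$
As $Z$ is defined over $\F_q$, we have $(F\times F)_*Z=q^dZ$. Hence $Z^*$ commutes with $F^*$. For $s\in\Z$, put
$$Z_s:=q^{-dv}(F^v\times F^u)_*Z,\qquad u=\max(s,0),\quad v=\max(-s,0).$$
This cycle is effective when $Z$ is, and
\begin{equation}\label{eqtwist}
Z_s^*=Z^*(F^*)^s,\qquad\deg_iZ_s=q^{si}\deg_iZ.
\end{equation}

\begin{lem}\label{lemweights}
Given $B>0$ and an integer $E\ge0$, there is $C>0$ with the following property. If an effective correspondence $Z$ satisfies
$$|(Z_s\cdot\Delta)|\le B\,D_Z(q^s)$$
for all $s\in\Z$ with at most $E$ exceptions, then
$r^{j/2}|\Tr(Z^*|H^j)|\le C\,D_Z(r)$
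for all $j$ and all $r>0$.
\end{lem}

\begin{proof}
Suppose that $F^*$ has $m$ distinct eigenvalues $\phi$ on $\bigoplus_jH^j$. By Deligne's theorem, each generalized eigenspace $V_\phi$ lies in a single $H^{j(\phi)}$, and $|\phi|=q^{j(\phi)/2}$. Put $t_\phi=\Tr(Z^*|V_\phi)$. On $V_\phi$, the operator $(F^*)^s-\phi^s$ is nilpotent and commutes with $Z^*$. So the Lefschetz formula gives
$$(Z_{s+k}\cdot\Delta)=\sum_\phi\phi^k\cdot(-1)^{j(\phi)}t_\phi\phi^s,\qquad k=0,\dots,m-1.$$
Inverting the Vandermonde matrix $(\phi^k)$, we get
$$|t_\phi\phi^s|\le C_0\max_{0\le k<m}|(Z_{s+k}\cdot\Delta)|,$$
where $C_0$ depends on neither $Z$ nor $s$.

Starting at $\lceil\log_qr\rceil$, take $E+1$ successive blocks of $m$ integers. One block $s,\dots,s+m-1$ contains no exception, and on it $r\le q^{s+k}\le q^{(E+1)m}r$. Therefore
$$r^{j(\phi)/2}|t_\phi|\le|t_\phi\phi^s|\le C_0Bq^{d(E+1)m}D_Z(r).$$
Now sum over the $\phi$ with $j(\phi)=j$.
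\end{proof}

\subsection{Counting coincidences}\label{seccount}
\begin{lem}\label{lemcount}
Let $Z$ be the graph of an endomorphism $g$, and let $s\in\Z$. If $q^{-s}$ is not an eigenvalue of $g^*$ on $N^1(X)_\R$, then
$$0\le(Z_s\cdot\Delta)\le2^dD_Z(q^s).$$
\end{lem}

\begin{proof}
With $u,v$ as above, put $g_1=F^v$ and $g_2=F^u\circ g$. Then $q^{dv}Z_s=(g_1,g_2)_*[X]$. Let $S=(g_1,g_2)^{-1}(\Delta)$ be the scheme of solutions of $g_1(x)=g_2(x)$.

If $S$ contained a curve, every class in the image of
$$g_2^*-g_1^*=q^u(g^*-q^{-s}):N^1(X)_\R\to N^1(X)_\R$$
would have degree zero on it. By hypothesis this image contains the ample class $L$. So $S$ is finite. It is locally defined by $d$ equations in the smooth variety $X$, so its length over $\overline\F_q$ is the intersection number $q^{dv}(Z_s\cdot\Delta)$ \cite[Proposition 7.1]{Ful}.

In the embedding given by $L$, the diagonal is cut out by the sections $x_\mu y_\nu-x_\nu y_\mu$ of $L_1+L_2$. Hence $S$ is the base scheme of a linear system in $|g_1^*L+g_2^*L|$. Over $\overline\F_q$, the intersection of $d$ general members of this system is a finite scheme containing $S$. By B\'ezout's theorem,
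$$0\le q^{dv}(Z_s\cdot\Delta)\le\big((q^vL+q^ug^*L)^d\big)=q^{dv}\sum_{i=0}^d\binom diq^{si}\deg_iZ.$$
The lemma follows, since $\binom di\le2^d$.
\end{proof}

If $c$ is an endomorphism, Lemma \ref{lemweights} therefore applies to every $Z=c^n$, with $B=2^d$ and $E=\dim N^1(X)_\R$. This proves Proposition \ref{protrace} for endomorphisms.

\subsection{Finite correspondences}\label{secfinite}
We denote an effective cycle and its support by the same letter. Let $Z$ be an effective correspondence and $R$ a finite one. Then $(Z\times X)\cap(X\times R)$ is finite over $Z$, so this intersection in $X^3$ is proper. Hence
$$R\circ Z=p_{13*}\big((Z\times X)\cdot(X\times R)\big)$$
is an effective cycle. For each of its points $(x,z)$, there is $y$ with $(x,y)\in Z$ and $(y,z)\in R$. In particular, the powers of a finite correspondence are effective.

\begin{lem}\label{lembezout}
Put $\delta=(L^d)$. Every effective correspondence $Z$ satisfies
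$$|(Z\cdot\Delta)|\le\delta^dD_Z(1).$$
\end{lem}

\begin{proof}
We work over the algebraic closure. We show by induction on $e\ge0$ that $|(Z\cdot\Delta)|\le\delta^eD_Z(1)$ whenever $\dim(Z\cap\Delta)\le e$.

Take $d+1$ general sections of $L$. They define a finite flat morphism $\pi:X\to\P^d$ such that:
\begin{enumerate}
\item[(a)] $\pi$ is \'etale at some point of each irreducible component of $Z\cap\Delta$, viewed as a subset of $X$;
\item[(b)] only finitely many $(x,y)\in Z$ satisfy $x\ne y$ and $\pi(x)=\pi(y)$.
\end{enumerate}
Here (a) holds because $L$ separates tangent vectors. For (b), fix $x\ne y$. Since $L$ separates points, the $2\times(d+1)$ matrix of values at $x$ and $y$ has rank at most one for a set of tuples of sections of codimension $d$. As $\dim Z\le d$, a general tuple lies in only finitely many of these sets with $(x,y)\in Z\setminus\Delta$.

The finite correspondence $\Pi=[X\times_{\P^d}X]$ is the pullback of the diagonal of $\P^d$, so its class is $\sum_iL_1^iL_2^{d-i}$. Write $\Pi=\Delta+R$. Then $R$ is a finite correspondence, and $(x,x)\notin R$ if $\pi$ is \'etale at $x$.

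Consider the effective cycle $Z'=R\circ Z$. If $(x,x)\in Z'$, there is $y$ with $(x,y)\in Z$ and $(y,x)\in R$. By (b), the case $y\ne x$ accounts for finitely many $x$. If $y=x$, then $x$ is a point of $Z\cap\Delta$ where $\pi$ is not \'etale. By (a), we conclude that
$$\dim(Z'\cap\Delta)\le\max(e-1,0).$$

The class of $Z+Z'=\Pi\circ Z$ is $\sum_i(Z^*L^i)\times L^{d-i}$. Intersecting it with $\Delta$ and with $\sum_iL_1^{d-i}L_2^i$, we obtain
$$(Z\cdot\Delta)+(Z'\cdot\Delta)=D_Z(1),\qquad D_{Z'}(1)=(\delta-1)D_Z(1).$$
If $e=0$, both intersections with $\Delta$ are proper, hence nonnegative, and the first identity gives the claim. If $e\ge1$, the induction hypothesis for $Z'$ gives
\[
|(Z\cdot\Delta)|\le\big(1+\delta^{e-1}(\delta-1)\big)D_Z(1)\le\delta^eD_Z(1).\qedhere
\]
\end{proof}

Applied to $Z_s$, this lemma and \eqref{eqtwist} give $|(Z_s\cdot\Delta)|\le\delta^dD_Z(q^s)$ for all $s\in\Z$. So Lemma \ref{lemweights} applies to every $Z=c^n$, with $B=\delta^d$ and $E=0$. This proves Proposition \ref{protrace} in general.

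\subsection{The two polygons}\label{secpoly}
From now on $\bk$ is arbitrary again. Let $w,w'$ be cycles of codimensions $i$ and $d-i$. The pairing of $N^i(X)_\R$ with $N^{d-i}(X)_\R$ is perfect, so $\beta_i(c)$ is the largest exponential growth rate of the sequences $((c^n)^*w\cdot w')$. These numbers can also be computed in cohomology. Hence, for every correspondence $c$,
\begin{equation}\label{eqeasy}
\limsup_{n\to\infty}|\deg_i(c^n)|^{1/n}\le\beta_i(c)\le\alpha_{2i}(c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmpoly}]
By \eqref{eqeasy}, $NP_c\le CP_c$. For the converse, replace $r$ by $r^n$ in \eqref{eqtrace}, take $n$-th roots and pass to the upper limit. With \eqref{eqeasy}, this gives
$$r^{j/2}\alpha_j(c)\le\max_ir^i\beta_i(c)\qquad\text{for all }r>0.$$
Let $h(x)=ax+b$ satisfy $h(2i)\ge\log\beta_i(c)$ for all $i$. Taking $r=\exp(-2a)$, we get $h(j)\ge\log\alpha_j(c)$ for all $j$. Thus $h\ge CP_c$. Since $NP_c$ is the infimum of all such affine functions $h$, we have $NP_c\ge CP_c$.
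\end{proof}

\subsection{Eigenvalues of endomorphisms}
Let $\bk$ be arbitrary, $X$ irreducible and $f:X\to X$ surjective.

\begin{proof}[Proof of Theorem \ref{thmendo}]
If $d=0$, then $f$ has finite order and the assertion is clear. Let $d\ge1$, and put $\lambda_i=\limsup_n(\deg_if^n)^{1/n}$. As in \eqref{eqeasy}, we have
$$\lambda_i\le\beta_i(f)\le\alpha_{2i}(f),$$
because the matrix coefficients of $(f^n)^*$ on $N^i(X)_\R$ are spanned by intersection numbers, which include $\deg_if^n$ and can be computed in $H^{2i}$.

Fix $n$. Put $A=(f^n)^*L$, which is nef, and $a_i=(A^i\cdot L^{d-i})=\deg_if^n$. Choose $m>0$ with $mL-A$ ample. Then
$$m^{d-i}a_i\ge(A^d)=(\deg f)^n(L^d)>0.$$
So the sequence $(a_i)$ is positive. It is log-concave by the Khovanskii--Teissier inequality.

For $0\le i<d$, take $r=a_i/a_{i+1}$. The log-concave sequence $(r^ka_k)_k$ has equal terms at $i$ and $i+1$, so these terms are maximal. Thus $D_{f^n}(r)\le(d+1)r^ia_i$, and \eqref{eqtrace} gives
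$$|\Tr((f^n)^*|H^{2i+2\theta})|\le(d+1)C\,a_i^{1-\theta}a_{i+1}^{\theta},\qquad\theta=0,\tfrac12,1.$$
Here $C$ does not depend on $n$. Taking $n$-th roots, we get $\alpha_{2i+2\theta}(f)\le\lambda_i^{1-\theta}\lambda_{i+1}^\theta$. Therefore
\begin{equation}\label{eqfinal}
\begin{aligned}
\alpha_{2i}(f)&=\beta_i(f)=\lambda_i&&(0\le i\le d),\\
\alpha_{2i+1}(f)&\le\sqrt{\beta_i(f)\beta_{i+1}(f)}&&(0\le i<d).
\end{aligned}
\end{equation}

Finally, $f^*$ multiplies the perfect pairings on $H^j\times H^{2d-j}$ and on $N^i(X)_\R\times N^{d-i}(X)_\R$ by $\deg f$. Hence
$$\alpha_j^-(f)=\frac{\deg f}{\alpha_{2d-j}(f)}\quad(H^j\ne0),\qquad\beta_i^-(f)=\frac{\deg f}{\beta_{d-i}(f)}.$$
The assertions about $\alpha_j^-(f)$ now follow from \eqref{eqfinal} in degree $2d-j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortate}]
Compute degrees with a very ample multiple of the polarization. Then $\lambda_i=a^i$ and $\deg f=a^d$. By \eqref{eqfinal} and duality, $\beta_i(f)=\beta_i^-(f)=a^i$. Now apply Theorem \ref{thmendo}.
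\end{proof}

\end{document}
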